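\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\bt}{\mathbf t}
\newcommand{\bp}{\mathbf p}
\newcommand{\M}{\mathrm M}
\newcommand{\eps}{\varepsilon}

\title{Bilinear maximal functions with a porous set of slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bilinear maximal function, with an additional supremum over a porous set of slopes bounded away from the degenerate slope, maps $L^p\times L^q$ to $L^s$ for some $s<1$. This covers lacunary sets of slopes as well as Cantor sets.
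\end{abstract}

\maketitle

\section{Introduction}

Given a set $A\subset\R$ of slopes, define the directional bilinear maximal function
$$M_A(f,g)(x)=\sup_{\alpha\in A}\ \sup_{r>0}\ \frac1{2r}\int_{-r}^r|f(x+t)\,g(x+\alpha t)|\,dt .$$
We study the estimates
\begin{equation}\label{holder}
\|M_A(f,g)\|_s\lesssim\|f\|_p\|g\|_q,\qquad 1<p,q<\infty,\quad \frac1s=\frac1p+\frac1q .
\end{equation}
For every $A$, H\"older's inequality gives \eqref{holder} when $s>1$, and the weak type version when $s=1$. The question is whether one can go below $s=1$. For the degenerate slope $\alpha=1$ one cannot.

For a single non-degenerate slope, Lacey \cite{La} proved \eqref{holder} for $s>2/3$; see also Demeter, Tao and Thiele \cite{DTT}. Alves and Grafakos \cite{AG} recently obtained all $s>1/2$ for the slope $-1$.

For infinite $A$, the function $M_A(f,g)$ is the restriction to the diagonal of a planar directional maximal function of $f\otimes g$. The planar operator is bounded for lacunary directions by the theorem of Nagel, Stein and Wainger \cite{NSW}. For Cantor directions it is unbounded on every $L^p$, $p<\infty$, as shown by Bateman and Katz \cite{BK}. On the bilinear side, Barrionuevo, Hart and Oliveira \cite{BHO} proved $L^2\times L^2\to L^{1,\infty}$ estimates for operators of lacunary and Kakeya type. Bhojak, Choudhary and Shrivastava \cite{BCS} related directional bilinear operators to Lacey's. For rectangles of eccentricity $N$ in all directions they obtained the bound $N^{1/s-1}$ when $s<1$. We know of no earlier instance of \eqref{holder} with $s<1$ and $A$ infinite, even for a lacunary sequence.

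We prove such estimates for a class of sets much larger than the one allowed by the linear theory. Call $A$ \emph{$\nu$-porous} if every bounded interval $I$ has a subinterval of length $\nu|I|$ disjoint from $A$. Call it \emph{porous} if this holds for some $\nu>0$.

\begin{theorem}\label{main}
For every $0<\nu<1$ there is $\kappa>0$ with the following property. If $A\subset\R$ is $\nu$-porous and $\operatorname{dist}(1,A)\ge\nu$, then \eqref{holder} holds whenever
\begin{equation}\label{range}
\frac1p+\frac1q<1+\kappa\min\Big(\frac1p,\frac1q\Big).
\end{equation}
\end{theorem}

The range \eqref{range} contains a neighbourhood of the open segment $s=1$. Examples of admissible sets are $\{-2^j:j\in\Z\}$, lacunary sequences whose closure omits $1$, and affine copies of the middle-thirds Cantor set which omit $1$.

The same bounds hold for averages of $|f\otimes g|$ over rectangles containing $(x,x)$ whose long side has slope in $A$. Indeed, enclosing such a rectangle in a parallelogram bounds the average by a multiple of $M_A(f,\M g)(x)+M_A(\M f,g)(x)$, where $\M$ is the Hardy--Littlewood maximal operator.

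There are simple necessary conditions.

\begin{proposition}\label{necessary}
If \eqref{holder} holds with some $s<1$, then $1\notin\overline A$, and every bounded subset of $A$ has upper Minkowski dimension at most $s$.
\end{proposition}

Thus $\kappa$ must depend on $\nu$. Ahlfors regular sets of dimension less than one are porous. So for a compact Ahlfors regular set $A$ the answer is complete: \emph{$M_A$ obeys \eqref{holder} for some $s<1$ if and only if $\dim A<1$ and $1\notin A$.} We do not determine the optimal range of exponents, even for lacunary sets. Nor do we treat non-porous sets of Minkowski dimension less than one.

The proof shows that essentially only $N^{1-c}$ slopes in a porous set can make two trigonometric polynomials with $N$ terms resonate. In the relevant situation each slope gives a large average on a set of density about $N^{-1}$, so there is a power to spare.

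In Section \ref{except} we reduce Theorem \ref{main} to an estimate for functions with small local Fourier coefficients, and in Section \ref{discrete} we discretize that estimate. For both steps we use the method of exceptional sets, restricted type estimates and shifted grids as in Muscalu, Tao and Thiele \cite{MTT}. Section \ref{trees} derives the estimate from a decomposition into trees and a bound for pairs of forests. These are proved in Sections \ref{forest-sec} and \ref{prop-sec}. Porosity enters through an additive energy bound, proved in Section \ref{energy-sec}. Section \ref{remarks} contains the counterexamples and a double recurrence theorem for flows which holds for uncountably many slopes at once.

\section{Preliminaries}

Implicit constants may depend on $\nu$, on the exponents, and on the bump function $\phi$ fixed below. The operator $\M$ is uncentered. Put $e_\xi(x)=e^{2\pi i\xi x}$. For a bounded interval $I$ let
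$$\langle F,G\rangle_I=\frac1{|I|}\int_IF\overline G,\qquad \|F\|_I=\langle F,F\rangle_I^{1/2},\qquad \|F\|_{U(I)}=\sup_{\xi\in\R}|\langle F,e_\xi\rangle_I| .$$

A family of frequencies, with repetitions allowed, has \emph{multiplicity $\Lambda$ at scale $\ell$} if every interval of length $1/\ell$ contains at most $\Lambda$ of them.

\begin{lemma}
Let $(\xi_i)$ have multiplicity $\Lambda\ge1$ at scale $|I|$, and let $F=\sum a_ie_{\xi_i}$ with $a\in\ell^2$. Then
\begin{align}
\|F\|_I^2&\lesssim\Lambda\|a\|_2^2,\label{bessel}\\
\|F\|_{U(I)}&\lesssim\Lambda\tau\log(2+\|a\|_2/\tau)\quad\text{if }\|a\|_\infty\le\tau.\label{small}
\end{align}
Suppose also that $r\sim|I|$ and that $(\eta_j)$ has multiplicity $\Lambda$ at a scale comparable to $|\alpha|r$. Then for every interval $V$ with $|V|\ge1$,
\begin{equation}\label{schur}
\sum_{i,j:\ r(\xi_i+\alpha\eta_j)\in V}|a_i||b_j|\lesssim\Lambda|V|\,\|a\|_2\|b\|_2 .
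\end{equation}
\end{lemma}

\begin{proof}
For \eqref{bessel}, majorize $1_I$ by a function of integral $O(|I|)$ with spectrum in $[-1/|I|,1/|I|]$, and expand the square. For \eqref{small}, note that $|\langle e_{\xi_i},e_\xi\rangle_I|\lesssim(1+|I||\xi-\xi_i|)^{-1}$. Use $|a_i|\le\tau$ when $|I||\xi-\xi_i|\le(2+\|a\|_2/\tau)^2$, and Cauchy--Schwarz for the other terms. In \eqref{schur} each $i$ and each $j$ occurs $O(\Lambda|V|)$ times, so Cauchy--Schwarz applies.
\end{proof}

A \emph{grid} is one of the three collections
$$\{2^j(k+[0,1)+(-1)^ja):j,k\in\Z\},\qquad a\in\{0,\tfrac13,\tfrac23\}.$$
Two intervals of one grid are nested or disjoint, and the halves of a grid interval belong to the same grid. Every bounded interval lies in a grid interval of comparable length; this observation is attributed to Christ in \cite{MTT}.

\section{Exceptional set and interpolation}\label{except}

The slope $0$ contributes at most $|g|\,\M f$. We also have $M_{\{\alpha\}}(f,g)=M_{\{1/\alpha\}}(g,f)$. Inversion preserves porosity, with a change of constant. Indeed, every interval $I$ has a subinterval of length $|I|/4$ whose endpoints have ratio between $1/2$ and $2$, and there inversion has bounded distortion. After splitting $A$ and decreasing $\nu$, we may therefore assume that
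\begin{equation}\label{normal}
A\subset[-1,1-\nu]\setminus\{0\}\quad\text{and}\quad A\text{ is $\nu$-porous.}
\end{equation}
Fix a smooth function $\phi$ supported in $[-1,1]$, and set
\begin{align*}
B_{\alpha,r}(f,g)(x)&=\int f(x+rt)\,g(x+\alpha rt)\,\phi(t)\,dt,\\
U_rf(x)&=\sup\{\|f\|_{U(I)}:x\in I,\ |I|\ge r\}.
\end{align*}
Our main estimate is the following.

\begin{theorem}\label{gain}
Assume \eqref{normal}. There is $\delta=\delta(\nu)>0$ such that the following holds for all $f,g\in L^2(\R)$ and $0<\sigma<1$. Let $E$ be the set of $x$ such that $\M(|f|^2)(x)\le1$, $\M(|g|^2)(x)\le1$, and
\begin{equation}\label{witness}
U_rf(x)\le\sigma,\qquad|B_{\alpha,r}(f,g)(x)|>\sigma^\delta
\end{equation}
for some $\alpha\in A$ and $r>0$. Then $|E|\lesssim\sigma^\delta(\|f\|_2^2+\|g\|_2^2)$.
\end{theorem}

Let us deduce Theorem \ref{main}. Take $\phi\ge0$ with $\phi=1$ on $[-\frac12,\frac12]$. Let $E_1,E_2$ have finite measure, and apply Theorem \ref{gain} to $f=\sigma^{-1}1_{E_1}$ and $g=\sigma^{-1}1_{E_2}$. The exceptional set $\{\M1_{E_1}+\M1_{E_2}>\sigma^2\}$ has measure $O(\sigma^{-2}\max_i|E_i|)$. Outside it we have $\M(|f|^2)\le1$, $\M(|g|^2)\le1$ and $U_rf\le\M f\le\sigma$ for all $r$. Hence $M_A(1_{E_1},1_{E_2})\lesssim\sigma^{2+\delta}$ outside a set of measure $O(\sigma^{-2}\max_i|E_i|)$.

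Put $\kappa=\delta/(2+\delta)$ and $E_0=\{M_A(1_{E_1},1_{E_2})>\lambda\}$, which is empty unless $\lambda<1$. We have shown that $|E_0|\lesssim\lambda^{\kappa-1}\max_i|E_i|$. The Hardy--Littlewood inequality gives $|E_0|\lesssim\lambda^{-1}\min_i|E_i|$.

Now let $p,q$ obey \eqref{range}, and put $\vartheta=s\min(1/p,1/q)$. Then $\vartheta\le1/2$ and $1-\kappa\vartheta<s$. The geometric mean of the two bounds, with weights $\vartheta$ and $1-\vartheta$, yields
$$|E_0|\lesssim\lambda^{-s}|E_1|^{s/p}|E_2|^{s/q}.$$
So $M_A$ is of restricted weak type throughout the open region \eqref{range}. By the multilinear Marcinkiewicz theorem \cite{GLLZ}, restricted weak type at three non-collinear points $(1/p,1/q)$, with $1/s=1/p+1/q$, gives strong type in the interior of their triangle. We apply this to the linearizations of $M_A$, and Theorem \ref{main} follows by monotone convergence.

\section{Discretization}\label{discrete}

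\begin{definition}
A \emph{cell} is a triple $\theta=(J,\alpha,r)$, where $\alpha\in A$, $r>0$, and $J=J_\theta$ is a standard dyadic interval with $|\alpha|r/2<|J|\le|\alpha|r$. To each cell we attach grid intervals
$$I_\theta\supset J+[-r,r],\qquad I'_\theta\supset J+[-|\alpha|r,|\alpha|r]$$
with $|I_\theta|\sim r$ and $|I'_\theta|\sim|\alpha|r$. We write $B_\theta=B_{\alpha,r}$.
\end{definition}

On $J_\theta$, the function $B_\theta(F,G)$ depends only on $F|_{I_\theta}$ and $G|_{I'_\theta}$, and
\begin{equation}\label{trivial}
|B_\theta(F,G)|\lesssim\|F\|_{I_\theta}\|G\|_{I'_\theta}.
\end{equation}
With the Schwartz function $\Phi(y)=\int\phi(t)e_y(t)\,dt$ we have
$$B_\theta(e_\xi,e_\eta)=\Phi(r(\xi+\alpha\eta))\,e_{\xi+\eta}.$$

\begin{lemma}\label{single}
For every cell $\theta$,
$$\|B_\theta(F,G)\|_{J_\theta}\lesssim\min\big(\|F\|_{U(I_\theta)}\|G\|_{I'_\theta},\ \|F\|_{I_\theta}\|G\|_{U(I'_\theta)}\big).$$
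\end{lemma}

\begin{proof}
Expand $F=\sum a_ie_{\xi_i}$ on $I_\theta$ and $G=\sum b_je_{\eta_j}$ on $I'_\theta$ in Fourier series. For $k\in\Z$ consider the pairs with $r(\xi_i+\alpha\eta_j)\in[k,k+1)$. Each index occurs in $O(1)$ of them, and
$$\xi_i+\eta_j=(1-\alpha)\eta_j+k/r+O(1/|J_\theta|).$$
Since $1-\alpha\ge\nu$, these sums have multiplicity $O(1)$ at scale $|J_\theta|$. By \eqref{bessel}, the contribution of these pairs has norm
$$O\big((1+|k|)^{-2}\min(\|a\|_\infty\|b\|_2,\|a\|_2\|b\|_\infty)\big).$$
Now sum in $k$.
\end{proof}

Let $f,g,\sigma,E$ be as in Theorem \ref{gain}. The quantity $B_{\alpha,r}(f,g)(x)$ is continuous in $(\alpha,r)$, and $U_rf(x)$ is non-increasing in $r$. So countably many pairs $(\alpha,r)$ suffice in \eqref{witness}. By monotone convergence we may fix a finite set $\Theta$ of cells and consider only those $x\in E$ for which \eqref{witness} holds with $x\in J$ and $(J,\alpha,r)\in\Theta$. We still call this set $E$, and we discard the cells that contribute no point to it.

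After splitting $\Theta$ into nine parts, we may assume that $\I=\{I_\theta\}$ lies in one grid and $\I'=\{I'_\theta\}$ lies in one grid. For every $\theta\in\Theta$ we then have
\begin{equation}\label{local}
\|f\|_{I_\theta}\le1,\qquad\|g\|_{I'_\theta}\le1,\qquad\|f\|_{U(I_\theta)}\le\sigma.
\end{equation}
By \eqref{trivial} we also have $\|g\|_{I'_\theta}\gtrsim\sigma^\delta$. The Hardy--Littlewood inequality therefore gives
\begin{equation}\label{shadow}
\Big|\bigcup_{\theta\in\Theta}J_\theta\Big|\lesssim\sigma^{-2\delta}\|g\|_2^2 .
\end{equation}
In particular we may assume that $\sigma$ is small.

\section{Trees}\label{trees}

The trees below are a rigid version of the time-frequency trees of \cite{La,MTT}: each carries one frequency and one coefficient.

\begin{definition}
Let $\I$ be a finite subset of a grid. A \emph{tree} $\bt$ consists of an interval $I_\bt$ of that grid (the top), a frequency $\xi_\bt$, a complex coefficient $c_\bt$, and a set $\I_\bt\subset\I$ of subintervals of $I_\bt$. We require $\I_\bt$ to be convex: a member of $\I$ lying between two members of $\I_\bt$ belongs to $\I_\bt$.

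For a collection $\F$ of trees and $I\in\I$, put
$$\F(I)=\{\bt\in\F:I\in\I_\bt\},\qquad F_I=\sum_{\bt\in\F(I)}c_\bt e_{\xi_\bt}.$$
We call $\F$ an \emph{$(N,\Lambda)$-forest on $\I$} if, for every $I\in\I$:
\begin{itemize}
\item at most $N$ trees have $I_\bt\supset I$, and these satisfy $\sum|c_\bt|^2\le\Lambda$;
\item the frequencies of $\F(I)$ have multiplicity $\Lambda$ at scale $|I|$.
\end{itemize}
\end{definition}

Theorem \ref{gain} rests on two statements. The first, proved in Section \ref{forest-sec}, approximates a function by a forest on all scales at once.

\begin{lemma}\label{forest}
Let $0<\eps<1/10$, let $N$ be large depending on $\eps$, and put $\Lambda=N^\eps$. Suppose that $f\in L^2(\R)$ and $\|f\|_I\le1$ for all $I\in\I$. Then there are a set $\Omega$ with $|\Omega|\le\Lambda^{-1/2}\|f\|_2^2$ and an $(N,\Lambda)$-forest $\F$ on $\{I\in\I:I\not\subset\Omega\}$ such that
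$$\|f-F_I\|_{U(I)}\le\Lambda N^{-1/2}$$
for all these intervals.
\end{lemma}

The second is proved in Section \ref{prop-sec}.

\begin{proposition}\label{pair}
There is $\eps=\eps(\nu)\in(0,1/10)$ such that the following holds for large $N$ and $\Lambda=N^\eps$. Let $\Theta$ be a finite set of cells. Let $\F$ and $\G$ be $(3N,3\Lambda)$-forests on $\{I_\theta\}$ and $\{I'_\theta\}$ respectively, and suppose that
$$\min\big(\|F_{I_\theta}\|_{U(I_\theta)},\|G_{I'_\theta}\|_{U(I'_\theta)}\big)\le2\Lambda N^{-1/2}\quad\text{for all }\theta\in\Theta.$$
Then
$$\Big|\bigcup_\theta\{x\in J_\theta:|B_\theta(F_{I_\theta},G_{I'_\theta})(x)|>9\Lambda^{-1}\}\Big|\le\Lambda^{-1}\Big|\bigcup_\theta J_\theta\Big|.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{gain}]
Take $\eps$ from Proposition \ref{pair} and put $\delta=\eps/2$. For $i\ge0$ let $N_i=2^i\sigma^{-2}$ and $\Lambda_i=N_i^\eps$. Lemma \ref{forest} gives forests $\F^i$ for $f$ and $\G^i$ for $g$. The union $\Omega$ of all the exceptional sets has measure $O(\sigma^\eps(\|f\|_2^2+\|g\|_2^2))$. Discard the cells with $J_\theta\subset\Omega$. All the forests are defined on the intervals of the remaining cells.

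Suppressing the subscripts $I_\theta$ and $I'_\theta$, we have
$$B_\theta(F^k,G^k)=B_\theta(F^0,G^0)+\sum_{i<k}\Big(B_\theta(F^{i+1}-F^i,G^{i+1})+B_\theta(F^i,G^{i+1}-G^i)\Big).$$
Each difference comes from a $(3N_i,3\Lambda_i)$-forest and has $U$-norm at most $2\Lambda_iN_i^{-1/2}$. By \eqref{local}, the same is true of $F^0$ with $i=0$. So Proposition \ref{pair} applies to every term. By \eqref{shadow}, outside a set of measure $O(\sigma^{2\eps-2\delta}\|g\|_2^2)$ we get $|B_\theta(F^k,G^k)|\lesssim\sigma^{2\eps}$ on $J_\theta$ for all $\theta$ and $k$.

Lemma \ref{single} and \eqref{bessel} give
$$\|B_\theta(F^k,G^k)-B_\theta(f,g)\|_{J_\theta}\lesssim\Lambda_k^2N_k^{-1/2}\to0.$$
Hence $|B_\theta(f,g)|\lesssim\sigma^{2\eps}$ almost everywhere on $J_\theta$ outside the same set. For small $\sigma$ this excludes \eqref{witness}. Thus $|E|\lesssim\sigma^\eps(\|f\|_2^2+\|g\|_2^2)$.
\end{proof}

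\section{Proof of Lemma \ref{forest}}\label{forest-sec}

Put $\tau=(\Lambda/N)^{1/2}$. We first split $f$ into a structured and a uniform part by a nearest point projection, a standard substitute for an energy increment. For $I\in\I$ let $h_I$ be the point nearest to $f$ in the closed convex set
$$K_I=\{h\in L^2(I):\|h\|_{U(I)}\le\tau\},$$
and let $P_I=f-h_I$ on $I$. Since $0\in K_I$, we have $\|P_I\|_I\le\|f\|_I\le1$. Moreover
\begin{equation}\label{var}
\operatorname{Re}\langle P_I,h-h_I\rangle_I\le0\qquad(h\in K_I).
\end{equation}
As $\operatorname{Re}\langle P_I,h_I\rangle_I\le1$, homogeneity and extension by zero give
\begin{equation}\label{dual}
|\langle P_I,h\rangle_T|\le\tau^{-1}\|h\|_{U(T)}
\end{equation}
for every interval $T\subset I$ and every $h\in L^2(T)$.

Let $\Delta(I)=\int_I(|f|^2-|P_I|^2)\ge0$. Suppose that $T'$ ranges over disjoint members of $\I$ contained in $T\in\I$. Then $h=\sum h_{T'}1_{T'}$ belongs to $K_T$. By \eqref{var} we have $\int_T|f-h|^2\ge\int_T|P_T|^2+\int_T|h-h_T|^2$, and hence
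\begin{equation}\label{super}
\Delta(T)\ge\sum_{T'}\Big(\Delta(T')+\int_{T'}|P_{T'}-P_T|^2\Big).
\end{equation}

Next we introduce stopping times. Let $j_*$ be the least integer with $2^{-j_*}\le\tau$. For each $0\le j\le j_*$, run through $\I$ in order of decreasing length. On reaching $I$, let $Q=P_T$, where $T$ is the smallest interval selected so far that contains $I$; let $Q=0$ if there is none. If $\|P_I-Q\|_I>2^{-j}$, select $I$ and put $P^j_I=P_I$. Otherwise put $P^j_I=Q$.

Then $\|P_I-P^j_I\|_I\le2^{-j}$ and $P^0_I=0$. Let $\mathcal T_j$ be the set of selected intervals. For its maximal members we have $\Delta(T)+\int_T|P_T|^2=\int_T|f|^2$. Iterating \eqref{super} therefore gives
$$\sum_{T\in\mathcal T_j}|T|\le4^j\|f\|_2^2 .$$

For $1\le j\le j_*$ and $T\in\mathcal T_j\cup\mathcal T_{j-1}$, put $q_{j,T}=P^j_T-P^{j-1}_T$ on $T$. Then $\|q_{j,T}\|_T\le3\cdot2^{-j}$, so
\begin{equation}\label{tops}
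\sum_{j,T}|T|\,\|q_{j,T}\|_T^2\lesssim\log N\,\|f\|_2^2,\qquad\sum_{j,T}|T|\lesssim N\|f\|_2^2 .
\end{equation}
Let $\I_{j,T}$ be the convex set of those $I\in\I$ for which $T$ is the smallest member of $\mathcal T_j\cup\mathcal T_{j-1}$ containing $I$. Each $I$ lies in $O(\log N)$ of these sets, and the corresponding functions $q_{j,T}$ sum to $P_I^{j_*}$ on $I$. Hence
\begin{equation}\label{approx}
\Big\|f-\sum_{j,T:\ I\in\I_{j,T}}q_{j,T}\Big\|_{U(I)}\le2\tau .
\end{equation}

We now fix $(j,T)$ and convert $q=q_{j,T}$ into trees. Expand $q$ in a Fourier series on $T$. Test \eqref{dual} against sums of $k$ characters with unimodular coefficients, and use \eqref{small}. This shows that the $k$-th largest coefficient of $q$ is $O(\tau^{-1}k^{-1}\log(2+k))$.

Choose an integer $\mu$ with $N^5\le2^\mu<2N^5$, and let $p$ be the sum of the $2^\mu$ largest terms. Its coefficients have $\ell^1$ norm at most $N^3$, and $\|q-p\|_T^2\le N^{-3}$. The grid intervals $I\subset T$ with $\|q-p\|_I>\tau$ thus cover a set of measure at most $N^{-2}|T|$. We put them into $\Omega$. By \eqref{tops}, the total cost over all $(j,T)$ is $O(N^{-1}\|f\|_2^2)$.

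List the frequencies of $p$ in increasing order and bisect the list repeatedly. This gives $\mu+1$ generations of \emph{blocks}. For a block $C$, let $d_C$ be its diameter, $p_C$ the corresponding part of $p$, and $\xi_C$ one of its frequencies. For a grid interval $I\subset T$, let $\mathcal C_I$ consist of the maximal blocks with $d_C|I|\le1$. These partition the frequencies of $p$.

The frequencies $\xi_C$, $C\in\mathcal C_I$, have multiplicity $O(\log N)$ at scale $|I|$. Indeed, the parent of such a block has diameter greater than $1/|I|$, and blocks of one generation have disjoint convex hulls. So an interval of length $1/|I|$ meets the hulls of at most two such parents in each generation.

Call $C\in\mathcal C_I$ \emph{narrow} if $d_C|I|\le N^{-4}$, and let $p^I$ be the sum of $p_C$ over the other members of $\mathcal C_I$. We form two kinds of trees.

First, take any block $C$ and any maximal grid interval $I_0\subset T$ with $d_C|I_0|\le N^{-4}$. Form the tree with top $I_0$, frequency $\xi_C$, coefficient $c=\langle p_C,e_{\xi_C}\rangle_{I_0}$ and intervals
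$$\{I\in\I_{j,T}:I\subset I_0,\ C\in\mathcal C_I\}.$$
On $I_0$, the difference $p_C-ce_{\xi_C}$ is at most $2\pi N^{-4}$ times the $\ell^1$ norm of the coefficients of $p_C$. So on each $I\in\I_{j,T}$ these trees reproduce the narrow blocks with uniform error $O(N^{-1})$. By Parseval's identity on $T$, they satisfy $\sum|c_\bt|^2|I_\bt|\le(\mu+1)|T|\|q\|_T^2$.

Second, for $I\in\I_{j,T}$ expand $p^I$ in a Fourier series on $I$. Make each term a tree with top $I$ and $\I_\bt=\{I\}$. The polynomial $p^I$ depends only on $|I|$, and each frequency of $p$ occurs in it for $O(\log^2N)$ lengths $|I|$. By Parseval's identity again, these trees satisfy $\sum|c_\bt|^2|I_\bt|\lesssim\log^2N\,|T|\|q\|_T^2$.

Collect the trees from all $(j,T)$. For each $I$, the frequencies of those with $I\in\I_\bt$ have multiplicity $O(\log^2N)$ at scale $|I|$. By \eqref{tops},
$$\sum_\bt|c_\bt|^2|I_\bt|\lesssim\log^3N\,\|f\|_2^2 .$$
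Add the set $\{\sum|c_\bt|^21_{I_\bt}>\Lambda\}$ to $\Omega$. Then $|\Omega|\le\Lambda^{-1/2}\|f\|_2^2$ for large $N$. For $I\not\subset\Omega$ we have $\sum_{I_\bt\supset I}|c_\bt|^2\le\Lambda$. By \eqref{approx}, the trees approximate $f$ within $O(\tau\log N)$ in $U(I)$.

Finally delete the trees with $|c_\bt|<\tau$. By \eqref{small} this adds an error $O(\tau\log^3N)$. At most $\Lambda\tau^{-2}=N$ trees with $I_\bt\supset I$ remain. The total error is at most $\tau\Lambda^{1/2}=\Lambda N^{-1/2}$ for large $N$. \qed

\section{Proof of Proposition \ref{pair}}\label{prop-sec}

We need three lemmas. The first bounds a maximal function by selecting representatives. Entropy arguments of this kind go back to Bourgain \cite{Bo}, and a closely related selection appears in \cite[Section 4]{AG}.

\begin{lemma}\label{select}
Let $v_\theta$, $\theta\in\Theta$, be bounded functions on $\R$ with $|\{x\in J_\theta:|v_\theta(x)|>\lambda\}|\le\beta|J_\theta|$. Suppose that for each $x$ the functions $v_\theta$ with $x\in J_\theta$ fall into at most $K$ classes of diameter at most $\lambda$ in the uniform norm. Then
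$$\Big|\bigcup_\theta\{x\in J_\theta:|v_\theta(x)|>2\lambda\}\Big|\le K\beta\Big|\bigcup_\theta J_\theta\Big|.$$
\end{lemma}

\begin{proof}
Run through the cells in order of decreasing $|J_\theta|$. Select $\theta$ unless some previously selected $\theta'$ has $J_{\theta'}\supset J_\theta$ and $\|v_\theta-v_{\theta'}\|_\infty\le\lambda$. Selected cells through a given point lie in different classes, so their intervals overlap at most $K$ times. The set to be estimated is covered by the sets $\{x\in J_\theta:|v_\theta(x)|>\lambda\}$ with $\theta$ selected.
\end{proof}

Put $\psi=\Phi1_{(-\Lambda,\Lambda]}$. Then $\psi(y)=\omega([y,\infty))$ for a complex measure $\omega$ of total variation $O(1)$. The second lemma is a case of Dudley's covering bound \cite{Du}, and we recall his argument.

\begin{lemma}\label{cover}
Let finitely many points $(\xi,\eta)$ carry weights $w\ge0$ of total mass at most $W$, and let $\lambda>0$. Then $\R^2$ can be split into $O((1+W/\lambda)^3)$ classes such that
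$$\sum w\,|\psi(a\xi+b\eta)-\psi(a'\xi+b'\eta)|\le\lambda$$
whenever $(a,b)$ and $(a',b')$ lie in the same class.
\end{lemma}

\begin{proof}
The left side is a pseudometric. It suffices to bound the size $K$ of a $\lambda/2$-separated set. Choose $(\xi,\eta,y)$ at random according to the normalized measure $w\otimes|\omega|$. The half-plane $\{(a,b):a\xi+b\eta\le y\}$ contains exactly one of two given separated points with probability $\gtrsim\lambda/W$. So some collection of $n=O((1+W/\lambda)\log2K)$ half-planes distinguishes all $K$ points. But $n$ half-planes produce $O(n^2)$ patterns. Thus $K\lesssim n^2$, and the claim follows.
\end{proof}

For $D\ge1$ and $0<d<1$, call $Z\subset\Z$ \emph{$(D,d)$-thin} if, for all $\ell,L\ge1$, its intersection with any interval of length $L\ell$ can be covered by at most $DL^d$ intervals of length $\ell$. Let $\mathcal E(Z)$ be the number of solutions of $z_1+z_2=z_3+z_4$ in $Z$. The third lemma is proved in Section \ref{energy-sec}.

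\begin{lemma}\label{energy}
There is $\gamma=\gamma(D,d)\in(0,1)$ such that $\mathcal E(Z)\lesssim_{D,d}|Z|^{3-\gamma}$ for every finite $(D,d)$-thin set $Z$.
\end{lemma}

If an interval is cut into $b=\lceil3/\nu\rceil$ equal parts, then one part misses $A$. By iteration, $A$ has the above covering property for every $\ell>0$, with $d=\log(b-1)/\log b$. The logarithm has bounded distortion on each dyadic range. Hence all the sets
\begin{equation}\label{logset}
\{\lfloor h^{-1}\log|\alpha|\rfloor:\alpha\in A,\ 2^k\le|\alpha|<2^{k+1}\},\qquad h>0,\ k\in\Z,
\end{equation}
are $(D,d)$-thin, with $D$ and $d$ depending only on $\nu$. Take the corresponding $\gamma$, and set $\eps=\gamma/250$.

\medskip
\emph{Splitting the averages.} For a pair $\bp=(\bt,\bt')\in\F\times\G$ write $\xi=\xi_\bt$, $\eta=\xi_{\bt'}$ and $c_\bp=c_\bt c_{\bt'}$. For $\theta=(J,\alpha,r)$ put $\psi_\theta(\bp)=\psi(r\xi+\alpha r\eta)$ and
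$$u_\theta=\sum_{\bp\in\F(I_\theta)\times\G(I'_\theta)}c_\bp\,\psi_\theta(\bp)\,e_{\xi+\eta}.$$
The \emph{mass} of a part of this sum is the corresponding sum of $|c_\bp\psi_\theta(\bp)|$. By \eqref{schur} and the decay of $\Phi$, the part indexed by a product $X\times Y$ has mass
\begin{equation}\label{mass}
O\Big(\Lambda\big(\textstyle\sum_X|c_\bt|^2\big)^{1/2}\big(\sum_Y|c_{\bt'}|^2\big)^{1/2}\Big).
\end{equation}
In particular the total mass is $O(\Lambda^2)$. For the same reasons, $u_\theta$ differs from $B_\theta(F_{I_\theta},G_{I'_\theta})$ by at most $\Lambda^{-1}$ everywhere. The latter function has $\|\cdot\|_J$ norm $O(\Lambda^2N^{-1/2})$, by Lemma \ref{single} and \eqref{bessel}. Thus
\begin{equation}\label{whole}
|\{x\in J:|u_\theta(x)|>2\Lambda^{-1}\}|\lesssim\Lambda^6N^{-1}|J|.
\end{equation}

Let \emph{shell $n$} be the part of $u_\theta$ with $2^{n-1}<|\xi+\eta|\le2^n$. Let $n_0(\theta)$ be the least integer with $2^{n_0(\theta)}\ge100\Lambda/|J|$. Let $n(\theta)$ be the largest $n>n_0(\theta)$ for which shell $n$ has mass at least $\Lambda^{-6}$; if there is none, put $n(\theta)=n_0(\theta)$. Write
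$$u_\theta=u_\theta^-+u_\theta^+,$$
where $u_\theta^-$ consists of the terms with $|\xi+\eta|\le2^{n(\theta)}$. We shall apply Lemma \ref{select} to each part.

In doing so we use the following observation. For fixed $x$, the intervals $I_\theta$ with $x\in J_\theta$ form a chain. Every tree that occurs along this chain has a top containing the smallest member. So there are $O(N)$ such trees, and they satisfy $\sum|c_\bt|^2\lesssim\Lambda$. By convexity, each occurs for a run of consecutive members of the chain. The same holds for the intervals $I'_\theta$.

\medskip
\emph{The high frequencies.} The squares of the masses of the shells of $u_\theta^+$ sum to $O(\Lambda^{-4})$. Multiply $u^+_\theta$ by a Schwartz function adapted to $J$ which is at least $1$ on $J$ and has spectrum in $[-1/|J|,1/|J|]$. Each shell still has its spectrum in an annulus $|\zeta|\sim2^n$. The Littlewood--Paley and Minkowski inequalities give
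$$\|u_\theta^+\|_{L^k(J)}\lesssim_k\Lambda^{-2}|J|^{1/k}\qquad(2\le k<\infty).$$
With $k=10/\eps$ we obtain
\begin{equation}\label{high}
|\{x\in J:|u_\theta^+(x)|>\Lambda^{-1}\}|\lesssim N^{-10}|J|.
\end{equation}

Now fix $x$. Among the cells through $x$, the product $\F(I_\theta)\times\G(I'_\theta)$ takes $O(N^2)$ values. For each value, the cut at $2^{n(\theta)}$ produces $O(N^2)$ different sets of pairs. Each such set has $\sum|c_\bp|\lesssim N\Lambda$. Apply Lemma \ref{cover} to it with weights $|c_\bp|$ and $(a,b)=(r,\alpha r)$. In all we get $O(N^7\Lambda^6)$ classes of diameter at most $\Lambda^{-1}$. By Lemma \ref{select},
\begin{equation}\label{highfinal}
\Big|\bigcup_\theta\{x\in J_\theta:|u^+_\theta(x)|>2\Lambda^{-1}\}\Big|\lesssim N^{-2}\Big|\bigcup_\theta J_\theta\Big|.
\end{equation}

\medskip
\emph{The low frequencies.} By \eqref{whole} and \eqref{high}, we have $|u_\theta^-|\le3\Lambda^{-1}$ on $J$ outside a set of measure $O(\Lambda^6N^{-1}|J|)$. We claim that for each $x$ the functions $u_\theta^-$ with $x\in J_\theta$ fall into
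\begin{equation}\label{count}
O\big(\Lambda^{112}N^{1/(1+\gamma)}\big)
\end{equation}
classes of diameter at most $3\Lambda^{-1}$. Since $N^{-\gamma/(1+\gamma)}\le\Lambda^{-125}$, Lemma \ref{select} then gives $|u_\theta^-|\le6\Lambda^{-1}$ on $J_\theta$ for all $\theta$, outside a set of measure $O(\Lambda^{-7}|\bigcup J_\theta|)$. Together with \eqref{highfinal}, this proves the proposition.

To prove the claim, fix $x$. Each tree enters and leaves $\F(I)$ at most once as $I$ runs along the chain. So we can cut the chain greedily into $O(\Lambda^{17})$ runs such that, in each run, the trees which occur for some but not all members satisfy $\sum|c_\bt|^2\le\Lambda^{-16}$. Do the same for $\G$.

Fix one of the $O(\Lambda^{34})$ pairs of runs, and consider only the cells belonging to it. Let $X\subset\F$ and $Y\subset\G$ be the trees that occur throughout the respective runs. By \eqref{mass}, the pairs outside $X\times Y$ contribute mass $O(\Lambda^{-13/2})$ to $u_\theta$. We delete them. It remains to split the resulting functions $u^-_\theta$ into classes of diameter at most $\Lambda^{-1}$.

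Write $n=n(\theta)$. If $\psi_\theta(\bp)\ne0$, then
\begin{equation}\label{resonant}
|\xi+\alpha\eta|\le\Lambda/r\le|\alpha|2^n/100 .
\end{equation}
We have $(1-\alpha)\eta=(\xi+\eta)-(\xi+\alpha\eta)$ and $\nu\le1-\alpha\le2$. So every non-zero term of $u_\theta^-$ satisfies
\begin{equation}\label{sizes}
|\eta|\lesssim2^n,\qquad|\xi|\lesssim|\alpha|2^n,
\end{equation}
and in shell $n$ both inequalities can be reversed.

Consider first the cells with $n(\theta)=n_0(\theta)$. Here \eqref{sizes} gives $|\xi|\lesssim\Lambda/|I_\theta|$ and $|\eta|\lesssim\Lambda/|I'_\theta|$. Use the multiplicity bound at the smallest interval of each run. It shows that all terms come from one set of $O(\Lambda^4)$ pairs, with $\sum|c_\bp|\lesssim\Lambda^3$. The cut at $2^n$ produces $O(\Lambda^4)$ subsets, and Lemma \ref{cover} gives $O(\Lambda^{12})$ classes for each. This is within the bound \eqref{count}.

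For the other cells, shell $n$ still has mass at least $\Lambda^{-6}/2$ after the deletion. Put $n'=n+\lfloor\log_2|\alpha|\rfloor$. Let $X_{n'}\subset X$ consist of the trees with $|\xi|\sim2^{n'}$, and $Y_n\subset Y$ of those with $|\eta|\sim2^n$. The constants are chosen so that the non-zero terms of shell $n$ lie in $X_{n'}\times Y_n$. By \eqref{mass}, both sets have $\sum|c_\bt|^2\gtrsim\Lambda^{-15}$. Hence $(n,n')$ takes $O(\Lambda^{32})$ values. Fix one value, and also fix the sign of $\alpha$.

Let $\rho$ be the least radius $r$ among the cells still under consideration, and put $h=\Lambda\rho^{-1}2^{-n'}$. By \eqref{resonant}, $h\le1/50$. The frequencies of $X$ have multiplicity $O(\Lambda)$ at scale $\rho$. Those of $Y$ have multiplicity $O(\Lambda)$ at scale $2^{n'-n}\rho$. For $i\in\Z$ define
$$w(i)=\sum_{\substack{\bt\in X_{n'}\\ \lfloor h^{-1}\log|\xi_\bt|\rfloor=i}}|c_\bt|,\qquad w'(i)=\sum_{\substack{\bt'\in Y_n\\ \lfloor h^{-1}\log|\xi_{\bt'}|\rfloor=i}}|c_{\bt'}|.$$
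Each sum has $O(\Lambda^2)$ terms, so $\|w\|_2,\|w'\|_2\lesssim\Lambda^{3/2}$. Also $\|w'\|_1\lesssim(N\Lambda)^{1/2}$. Consequently
$$\|\widehat{w'}\|_{L^4(\R/\Z)}\le\|w'\|_1^{1/2}\|w'\|_2^{1/2}\lesssim\Lambda N^{1/4}.$$

Let $z(\theta)=\lfloor h^{-1}\log|\alpha|\rfloor$, and let $Z$ be the set of its values. By \eqref{resonant}, the non-zero terms of shell $n$ satisfy $\log|\xi|-\log|\eta|=\log|\alpha|+O(h)$. Thus for every $z\in Z$,
$$\sum_{|i-i'-z|\le C}w(i)w'(i')\gtrsim\Lambda^{-6}.$$
Sum over $Z$, and apply Cauchy--Schwarz, Plancherel and H\"older. This gives
$$\Lambda^{-6}|Z|\lesssim\|w\|_2\|w'*1_Z\|_2\le\|w\|_2\|\widehat{w'}\|_4\,\mathcal E(Z)^{1/4}\lesssim\Lambda^{5/2}N^{1/4}\mathcal E(Z)^{1/4}.$$
The set $Z$ is contained in one of the sets \eqref{logset}. Lemma \ref{energy} therefore yields
$$|Z|^{1+\gamma}\lesssim\Lambda^{34}N .$$

Finally fix $z\in Z$, and let $\alpha_0$ be the slope of one cell with $z(\theta)=z$. Every such cell has $|\alpha-\alpha_0|\lesssim h2^{n'-n}$. By \eqref{resonant} and \eqref{sizes}, all non-zero terms of its function $u_\theta^-$ come from the single set
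$$S=\{\bp\in X\times Y:|\xi+\eta|\le2^n,\ |\xi+\alpha_0\eta|\le C\Lambda/\rho\}.$$
By \eqref{schur}, $\sum_S|c_\bp|\lesssim\Lambda^3$. Lemma \ref{cover} splits these cells into $O(\Lambda^{12})$ classes of diameter at most $\Lambda^{-1}$. The total number of classes is
$$O\big(\Lambda^{34}\cdot\Lambda^{32}\cdot\Lambda^{34}N^{1/(1+\gamma)}\cdot\Lambda^{12}\big),$$
which is \eqref{count}. \qed

\section{Proof of Lemma \ref{energy}}\label{energy-sec}

Energy bounds for regular and porous sets, with a gain measured in the resolution, are due to Dyatlov and Zahl \cite{DZ}, Cladek and Tao \cite{CT}, and Shmerkin \cite{Sh}. In our application the resolution $h$ is unrelated to $N$, so we need a gain measured in the cardinality alone. We obtain it from a sumset inequality.

\begin{lemma}\label{sumset}
There are an integer $k$ and constants $c,c_0>0$, depending only on $D$ and $d$, such that
$$|Z_1+\dots+Z_k|\ge c_0\prod_{i=1}^k|Z_i|^{(1+c)/k}$$
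for all finite non-empty $(D,d)$-thin sets $Z_1,\dots,Z_k$.
\end{lemma}

\begin{proof}
Choose $0<c<1$ with $d(1+c)<1$. Let $k$ be large, and put
$$\vartheta=(1+c)/k,\qquad m=\lfloor k/(100\log k)\rfloor,\qquad c_0=(30k^2)^{-2}.$$
Then $k^{-4m\vartheta}\ge e^{-0.08}$.

We induct on $\sum|Z_i|$. Give a tuple of subsets $Z_i'\subset Z_i$ the weight $\prod(|Z'_i|/|Z_i|)^\vartheta$. Subsets and translates of thin sets are thin. So for the inductive step it suffices to find strictly smaller tuples whose sumsets are disjoint and whose weights sum to at least $1$.

Translate each $Z_i$ so that $0$ is a median. Let $h_i\ge0$ be the least integer such that $[-h_i,h_i]$ contains at least $9/10$ of $Z_i$, and order the sets so that $h_1\ge\dots\ge h_k$. Let $H\ge0$ be the least integer such that $[-H,H]$ contains at least $19/20$ of every $Z_i$. If $H\le10k^2$, then all $|Z_i|\le30k^2$ and the inequality is trivial. Assume that $H>10k^2$.

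Suppose first that $H>2kh_m$. By the minimality of $H$, some $Z_{i_0}$ has at least $1/40$ of its elements in $[H,\infty)$ or in $(-\infty,-H]$. At least half of its elements lie in the opposite closed half-line from $0$. This gives two subsets of $Z_{i_0}$ separated by a gap of length at least $H$.

For $i\ne i_0$ choose $Z_i'\subset Z_i$ of diameter at most $H/k$. If $i\ge m$, take $Z_i\cap[-h_i,h_i]$. If $i<m$, the pigeonhole principle in $[-H,H]$ gives a subset of relative size at least $1/(3k)$. These diameters sum to less than $H$, so the two resulting tuples have disjoint sumsets. Each has weight at least $(9/10)^2k^{-4m\vartheta}>1/2$, as required.

Suppose now that $H\le2kh_m$. Put $\ell=h_m/(2k)$, so that $\ell\ge1$ and $H\le4k^2\ell$. Let $i\le m$. At least $1/20$ of $Z_i$ satisfies $h_m\le|z|\le H$, and each of $[-H,0]$ and $[0,H]$ contains at least $9/20$ of $Z_i$. By the pigeonhole principle there are subsets $Z_i^-,Z_i^+$, of diameter at most $\ell$ and relative size at least $k^{-4}$, with
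$$\min Z_i^+-\max Z_i^-\ge h_m=2k\ell .$$
For $i>m$, at least $9/10$ of $Z_i$ lies in an interval of length $4k\ell$. Thinness gives a subset $Z_i'$ of diameter at most $\ell$ and relative size at least $(5Dk^d)^{-1}$.

For $0\le j\le m$ consider the sumset
$$Z_1^++\dots+Z_j^++Z_{j+1}^-+\dots+Z_m^-+Z'_{m+1}+\dots+Z'_k .$$
It has diameter at most $k\ell$, and its minimum increases by at least $2k\ell$ with each step in $j$. So these sumsets are disjoint. Their weights sum to at least
$$(m+1)\,e^{-0.08}\,(5Dk^d)^{-(1+c)},$$
which exceeds $1$ for large $k$ because $d(1+c)<1$.
\end{proof}

Now write $\mathcal E(Z)=|Z|^3/K$. We use two standard theorems, both found in \cite{TV}. The Balog--Szemer\'edi--Gowers theorem gives $Z'\subset Z$ with $|Z'|\gtrsim K^{-C}|Z|$ and $|Z'+Z'|\lesssim K^C|Z'|$, where $C$ is absolute. Pl\"unnecke's inequality then bounds the $k$-fold sumset of $Z'$ by $O_k(K^{Ck}|Z'|)$. Comparison with Lemma \ref{sumset} gives $(K^{-C}|Z|)^c\lesssim K^{Ck}$. Hence $K\gtrsim|Z|^\gamma$ for some $\gamma>0$, which proves Lemma \ref{energy}. This completes the proof of Theorems \ref{gain} and \ref{main}. \qed

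\section{Remarks}\label{remarks}

\begin{proof}[Proof of Proposition \ref{necessary}]
Let $f=g=1_{[-1,1]}$ and $x\ge1$. If $|1-\alpha|\le1/(3x)$, then $f(x+t)g(x+\alpha t)=1$ for $|x+t|\le1/2$. So $1\in\overline A$ would give $M_A(f,g)(x)\ge1/(3x)$ for all $x\ge1$, and this function is not in $L^s$.

Next let $A_0\subset A$ be bounded. For small $\beta$ take $f=1_{[1-C\beta,1+C\beta]}$ and $g=1_{[-C\beta,C\beta]}$, with $C$ depending on $A_0$. Considering $t$ within $\beta$ of $1/(1-\alpha)$, we see that $M_A(f,g)\gtrsim\beta$ on the $\beta$-neighbourhood of $\{\alpha/(\alpha-1):\alpha\in A_0\}$. By \eqref{holder} this neighbourhood has measure $O(\beta^{1-s})$. The map $\alpha\mapsto\alpha/(\alpha-1)$ is bi-Lipschitz on $A_0$, and the claim follows.
\end{proof}

For compact $A\subset[-1,1)\setminus\{0\}$ and $\int\phi=1$, the conclusion of Theorem \ref{gain} in fact characterizes porosity. Suppose that $A$ is not porous, and let $K$ be large. There is an interval with centre $\alpha_0$ and length $\ell\le K^{-2}$ in which every subinterval of length $K^{-2}\ell$ meets $A$. Put $L=K^{3/2}/\ell$, and let $f$ and $g$ be the restrictions to $[-2,2]$ of
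$$e^{2\pi i(Ky^2-\alpha_0Ly)}\qquad\text{and}\qquad e^{2\pi i(-K\alpha_0^{-2}y^2+Ly)}.$$
For $0\le x\le1$, $|t|\le1$ and $\alpha$ in that interval, the phase of $f(x+t)g(x+\alpha t)$ is a function of $x$ plus
$$t\big(2Kx(1-\alpha_0^{-1})+L(\alpha-\alpha_0)\big)+O(K^{-1}).$$
For each $x$, some $\alpha\in A$ makes this $O(K^{-1/2})$, and then $|B_{\alpha,1}(f,g)(x)|\ge1/2$. On the other hand $U_1f\lesssim K^{-1/2}$ by van der Corput's lemma. So $|E|\ge1$ with $\sigma\sim K^{-1/2}$, and the estimate fails as $K\to\infty$.

We end with an application to ergodic theory. Bourgain's double recurrence theorem \cite{Bo} is known for flows and any one real slope; see \cite{Kr,HSX}. Theorem \ref{gain} allows a single null set for uncountably many slopes.

\begin{theorem}
Let $(S_t)$ be an ergodic measurable measure-preserving flow on a standard probability space, and let $f,g\in L^\infty$. Let $A$ be a countable union of porous sets. Then for almost every $y$ the limit
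$$\lim_{T\to\infty}\frac1T\int_0^Tf(S_ty)\,g(S_{\alpha t}y)\,dt$$
exists for all $\alpha\in A$.
\end{theorem}

\begin{proof}
We treat $T\to+\infty$ and $T\to-\infty$ together. The slopes $0$ and $1$ are covered by Birkhoff's theorem. After splitting $A$, and exchanging $f$ and $g$ when $|\alpha|>1$, we may assume \eqref{normal}.

The Wiener--Wintner theorem \cite{WW} says that, for almost every $y$, the averages of $g(S_ty)e_\xi(t)$ converge for all $\xi$. This proves the assertion when $f$ is an eigenfunction. By Birkhoff's theorem it extends to the closed span of the eigenfunctions. The projection onto that span is a conditional expectation. So we may assume that $f$ is orthogonal to all eigenfunctions and that $|f|,|g|\le1$.

Write $f_y(t)=f(S_ty)$, and similarly $g_y$. Bourgain's uniform Wiener--Wintner theorem \cite{Bo}, applied to an ergodic time-$t_0$ map and integrated over $[0,t_0]$, gives $\sup_\xi|\int_0^Tf_ye_\xi|=o(|T|)$ almost surely. Hence $U_Rf_y(0)\to0$ almost surely as $R\to\infty$.

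Fix $\sigma$ and $R<R'$. Let $Y$ be the set of $y$ such that $U_Rf_y(0)\le\sigma$ and $|B_{\alpha,r}(f_y,g_y)(0)|>\sigma^\delta$ for some $\alpha\in A$ and $r\in[R,R']$. Apply Theorem \ref{gain} to the restrictions of $f_y$ and $g_y$ to $[-2R',2R']$. It gives
$$|\{x\in[-R',R']:S_xy\in Y\}|\lesssim\sigma^\delta R'.$$
Integrating in $y$, we find that $Y$ has probability $O(\sigma^\delta)$.

Let $R'\to\infty$, then $R\to\infty$, and then $\sigma\to0$. We obtain $\sup_{\alpha\in A}|B_{\alpha,r}(f_y,g_y)(0)|\to0$ almost surely as $r\to\infty$. Approximating $1_{[0,1]}$ and $1_{[-1,0]}$ in $L^1$ by countably many functions $\phi$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} N. J. Alves and L. Grafakos, \emph{The full boundedness range of the bilinear maximal function}, arXiv:2612.21235.

\bibitem{BHO} J. A. Barrionuevo, J. Hart and L. Oliveira, \emph{An elementary approach to certain bilinear estimates}, arXiv:1602.03675.

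\bibitem{BK} M. Bateman and N. H. Katz, \emph{Kakeya sets in Cantor directions}, Math. Res. Lett. 15 (2008).

\bibitem{BCS} A. Bhojak, S. S. Choudhary and S. Shrivastava, \emph{Bilinear Bochner--Riesz means for convex domains and Kakeya maximal function}, arXiv:2305.04077.

\bibitem{Bo} J. Bourgain, \emph{Double recurrence and almost sure convergence}, J. Reine Angew. Math. 404 (1990).

\bibitem{CT} L. Cladek and T. Tao, \emph{Additive energy of regular measures in one and higher dimensions, and the fractal uncertainty principle}, Ars Inven. Anal. (2021).

\bibitem{DTT} C. Demeter, T. Tao and C. Thiele, \emph{Maximal multilinear operators}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{Du} R. M. Dudley, \emph{Central limit theorems for empirical measures}, Ann. Probab. 6 (1978).

\bibitem{DZ} S. Dyatlov and J. Zahl, \emph{Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. 26 (2016).

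\bibitem{GLLZ} L. Grafakos, L. Liu, S. Lu and F. Zhao, \emph{The multilinear Marcinkiewicz interpolation theorem revisited: the behavior of the constant}, J. Funct. Anal. 262 (2012).

\bibitem{HSX} W. Huang, S. Shao and R. Xiao, \emph{Pointwise convergence of some continuous-time polynomial ergodic averages}, arXiv:2310.16780.

\bibitem{Kr} B. Krause, \emph{A unified approach to two pointwise ergodic theorems: double recurrence and return times}, arXiv:2501.06877.

\bibitem{La} M. T. Lacey, \emph{The bilinear maximal functions map into $L^p$ for $2/3<p\le1$}, Ann. of Math. 151 (2000).

\bibitem{MTT} C. Muscalu, T. Tao and C. Thiele, \emph{Multi-linear operators given by singular multipliers}, J. Amer. Math. Soc. 15 (2002).

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Differentiation in lacunary directions}, Proc. Nat. Acad. Sci. U.S.A. 75 (1978).

\bibitem{Sh} P. Shmerkin, \emph{Inverse theorems for discretized sums and $L^q$ norms of convolutions in $\R^d$}, arXiv:2308.09846.

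\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{WW} N. Wiener and A. Wintner, \emph{Harmonic analysis and ergodic theory}, Amer. J. Math. 63 (1941).

\end{thebibliography}

\end{document}
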